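\documentclass[paper=a4,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathrm{C}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
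\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Universal extendibility within saturated formations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Sambale has characterized the ordinary and Brauer characters $\theta$ of a finite group $N$ that extend to every group $G=G_\theta\trianglerighteq N$. We solve this problem when $G$, or $G/N$, is confined to an arbitrary saturated formation. Fields of values are respected. Universal extendibility can be tested on one overgroup in which the centralizer of $N$ has nilpotency class at most $2$, and this bound is sharp. These results also hold for homomorphisms into arbitrary linear groups. Finally, we prove the analog of Sambale's criterion for generalized characters and for cohomology classes.
\end{abstract}

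\section{Introduction}

Groups are finite unless we say otherwise. Throughout, $N$ is a group with center $Z$, and $\kappa\colon N\to\Aut(N)$ is the conjugation map. We write $\Char_p(N)$ for the set of $p$-Brauer characters if $p>0$, and for the set of ordinary characters if $p=0$. The irreducible ones form $\IBr_p(N)$. An \emph{overgroup} of $\theta\in\Char_p(N)$ is a group $G\trianglerighteq N$ in which $\theta$ is invariant. The classical extension theorems (see \cite[Chapter~11]{Isaacs} and \cite[Chapter~8]{Navarro}) treat one overgroup at a time. Sambale \cite{Sambale} recently determined the characters that extend to all overgroups, and called them \emph{universally extendible}.

\begin{Def}
A group $G\trianglerighteq N$ \emph{induces} $A\le\Aut(N)$ if $A$ is the image of the conjugation map $G\to\Aut(N)$. Let $\cA(\theta)$ be the set of groups $A$ with $\Inn(N)\le A\le\Aut(N)_\theta$. For a field $F\subseteq\CC$, we say that $\theta$ \emph{descends} to $A$ over $F$ if $\theta=\chi\circ\kappa$ for some $\chi\in\Char_p(A)$ with values in $F$. We omit $F$ if $F=\CC$.
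\end{Def}

Thus $\theta$ descends to $A$ if and only if $Z\le\Ker(\theta)$ and the corresponding character of $\Inn(N)$ extends to $A$. By \cite[Theorem~1.2]{Sambale}, $\theta$ has an $F$-valued extension to every overgroup if and only if it descends to $\Aut(N)_\theta$ over $F$. The proof tests $\theta$ on the group $(N\wr A_k)\rtimes\Aut(N)_\theta$ with $k\ge5$. This group is never solvable, so the theorem gives no information on characters that are only known to extend to all solvable overgroups, say.

We answer the question for every \emph{saturated formation}. This is a non-empty class $\MX$ of groups, closed under quotients and subdirect products, such that $G/\Phi(G)\in\MX$ implies $G\in\MX$. The solvable, supersolvable, nilpotent and $q$-solvable groups are examples, and so are the $\pi$-groups. The difficulty comes from the center. If $Z\ne1$, an outer action on $N$ need not be realized by any extension \cite{EM}. One has to enlarge the acting group until it is realized, without leaving $\MX$ and without destroying the obstruction to extending $\theta$.

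One more piece of notation is needed if $\MX$ misses some primes. Let $\pi$ be a set of primes such that $A/\Inn(N)$ is a $\pi$-group. Choose a group $G$ inducing $A$ such that $G/N$ is a $\pi$-group, and set
\[A^\pi:=G/\pcore_\pi(\C_G(N)).\]
By Lemma~\ref{lem:hull}, such a $G$ exists and the choice does not matter. If $Z$ is a $\pi$-group, then $A^\pi=A$. Descent to $A^\pi$ is defined by means of the natural map $N\to A^\pi$.

\begin{Thm}\label{thm:main}
Let $\MX$ be a saturated formation, and let $\pi$ be the set of primes dividing the order of some group in $\MX$. Let $F\subseteq\CC$ be a field and $\theta\in\Char_p(N)$ with $p\ge0$.
\begin{enumerate}[(a)]
\item $\theta$ has an $F$-valued extension to every overgroup $G\in\MX$ if and only if $\theta$ descends over $F$ to every $A\in\cA(\theta)$ with $Z\rtimes A\in\MX$.
\item $\theta$ has an $F$-valued extension to every overgroup $G$ with $G/N\in\MX$ if and only if $\theta$ descends over $F$ to $A^\pi$ for every $A\in\cA(\theta)$ with $A/\Inn(N)\in\MX$.
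\end{enumerate}
\end{Thm}

For the class of all groups, either part is Sambale's theorem. Both parts are false for arbitrary formations (Example~\ref{ex}(i),(ii)).

\begin{Cor}\label{cor}
Let $\theta\in\Char_p(N)$.
\begin{enumerate}[(a)]
\item If $N$ is solvable, then $\theta$ extends to every solvable overgroup if and only if it descends to every solvable $A\in\cA(\theta)$.
\item If $N$ is a $q$-group, then $\theta$ extends to every overgroup of $q$-power order if and only if it descends to a Sylow $q$-subgroup of $\Aut(N)_\theta$.
\item Suppose that $\Aut(N)_\theta/\Inn(N)$ is nilpotent (supersolvable, solvable). If $\theta$ extends to every overgroup with nilpotent (supersolvable, solvable) quotient $G/N$, then $\theta$ is universally extendible.
\end{enumerate}
\end{Cor}

The proof rests on a new test group.

\begin{Thm}\label{thm:test}
Let $\Inn(N)\le A\le\Aut(N)$ and $k\ge1$. There is a group $G\trianglerighteq N$ inducing $A$ with the following properties.
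\begin{enumerate}[(a)]
\item $\C_G(N)$ is nilpotent of class at most $2$, and its order has the same prime divisors as $|Z|$.
\item $G$ lies in every saturated formation containing $Z\rtimes A$.
\item $|G|\le c^k$, where $c$ depends only on $N$.
\item Let $\theta\in\Char_p(N)$ be such that all its irreducible constituents have multiplicity less than $2^k$. Then $\theta$ has an $F$-valued extension to $G$ if and only if it descends to $A$ over $F$.
\end{enumerate}
\end{Thm}

For fixed $N$, the order of $G$ can therefore be taken polynomial in the largest multiplicity $m$ in $\theta$, whereas the test group in \cite{Sambale} has order at least $(m+1)!/2$. The bound on the class is sharp, and for $|N|=2$ our group has the least possible order (Example~\ref{ex}(i)).

The method is not tied to characters. The \emph{centralizer dimension} of a possibly infinite group $L$ is the supremum of the lengths of strictly descending chains of centralizers of subsets of $L$. It is finite for finite groups, and for linear groups over any field, since there the centralizers are cut out by subspaces of a matrix algebra. For a homomorphism $\theta\colon N\to L$, let $\Aut(N)_\theta$ consist of those $\alpha$ for which $\theta\circ\alpha$ is $L$-conjugate to $\theta$. Overgroups, extensions and descent are then defined as above, using homomorphisms to $L$.

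\begin{Thm}\label{thm:hom}
Let $L$ have finite centralizer dimension $d$. With the references to $F$ deleted, Theorem~\ref{thm:main} holds for every homomorphism $\theta\colon N\to L$. So does Theorem~\ref{thm:test}(d), with the condition on multiplicities replaced by $k>d$.
\end{Thm}

This covers modular representations that are not semisimple, as well as integral, projective and permutation representations. For $L=\GL(n,F)$ it contains \cite[Theorem~4.1]{Sambale}.

In Section~\ref{sec:cons} we sharpen the results for irreducible characters and give examples. In Section~\ref{sec:add} we treat generalized characters and cohomology classes. We do not determine which non-saturated formations satisfy Theorem~\ref{thm:main}.

The plan of forcing a subgroup into the kernel of all small representations of an overgroup is taken from \cite{Sambale}, as is the use of diagonal subgroups of wreath products in Section~\ref{sec:add}. Removing a cohomological obstruction by passing to a free group, as in Lemma~\ref{lem:realize}, is a standard device. Lemma~\ref{lem:heis}(c) is in the spirit of the work of Alperin and Berrick \cite{AB} on binate groups.

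\section{Proofs of the main theorems}

In this section $\Inn(N)\le A\le\Aut(N)$ and $B:=A/\Inn(N)$. We first realize $A$ economically.

\begin{Lem}\label{lem:realize}
There is a group $H\trianglerighteq N$ inducing $A$ such that $M:=\C_H(N)$ has the following properties.
\begin{enumerate}[(a)]
\item $M$ is abelian and $\exp(M)=\exp(Z)$. In particular, $H/MN\cong B$ acts on $M$.
\item $MN/N\le\Phi(H/N)$. In particular, $|H/N|$ and $|B|$ have the same prime divisors.
\item $[\pcore_q(M),\pcore_{q'}(B)]\le Z$ for every prime $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Lambda$ be a free group of finite rank mapping onto $A$. Form the possibly infinite group $\Gamma:=N\rtimes\Lambda$ and set $C:=\C_\Gamma(N)$. Then $\Gamma/C\cong A$. The group $C/Z\cong CN/N$ has finite index in $\Gamma/N\cong\Lambda$, so it is free of finite rank. Since $Z$ is central in $C$, we have $C=Z\times R$ with $R$ free of finite rank. Let $e:=\exp(Z)$. Then $D:=C'C^e=R'R^e$ is a normal subgroup of finite index in $\Gamma$, and $D\cap N=1$. Hence $\Gamma/D$ contains $N$ as a normal subgroup and induces $A$. The centralizer of $N$ in it is $C/D$, which is abelian of exponent $e$.

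Among the subgroups of $\Gamma/D$ that contain $N$ and induce $A$, let $H$ be minimal. Then (a) holds. A proper subgroup of $H$ containing $N$ cannot supplement $M$, and this gives (b).

For (c), let $O$ be the preimage of $\pcore_{q'}(B)$ in $H/N$. Then $Q:=\pcore_q(M)N/N$ is an abelian normal Sylow $q$-subgroup of $O$. Let $S$ be a complement to $Q$ in $O$. All such complements are conjugate in $O$, so $H/N=Q\,\mathrm{N}_{H/N}(S)$ by the Frattini argument. By (b), $S\trianglelefteq H/N$, and therefore $[Q,S]=1$. As $S$ maps onto $\pcore_{q'}(B)$, we obtain $[\pcore_q(M),\pcore_{q'}(B)]\le M\cap N=Z$.
\end{proof}

\begin{Lem}\label{lem:hull}
Let $B$ be a $\pi$-group. Then $A^\pi$ exists and is unique up to an isomorphism compatible with the natural maps from $N$.
\end{Lem}

\begin{proof}
Existence follows from Lemma~\ref{lem:realize}(b). Let $G_1$ and $G_2$ induce $A$, where both $G_i/N$ are $\pi$-groups. Then $Y:=\pcore_{\pi'}(Z)$ is a central Hall $\pi'$-subgroup of $C_i:=\C_{G_i}(N)$, so $C_i=Y\times\pcore_\pi(C_i)$. Set $E_i:=G_i/\pcore_\pi(C_i)$. The natural maps $\iota_i\colon N\to E_i$ and $\gamma_i\colon E_i\to A$ have kernels $\pcore_\pi(Z)$ and $\iota_i(Y)$ respectively. Define
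\[P:=\{(g_1,g_2)\in E_1\times E_2:\gamma_1(g_1)=\gamma_2(g_2)\},\qquad\Delta:=\{(\iota_1(x),\iota_2(x)):x\in N\},\]
and $W:=\iota_1(Y)\times\iota_2(Y)$. Since $g\iota_i(x)g^{-1}=\iota_i(\gamma_i(g)(x))$, we have $\Delta\trianglelefteq P$. Moreover, $W\Delta/\Delta$ is a normal $\pi'$-subgroup of $P/\Delta$ with quotient $B$. Let $S/\Delta$ be a complement. The kernel of either projection $S\to E_i$ lies in $S\cap W\le\Delta$, and both projections are injective on $\Delta$. Since $|S|=|\Delta||B|=|E_i|$, the group $S$ is the graph of an isomorphism $E_1\to E_2$ carrying $\iota_1$ to $\iota_2$.
\end{proof}

Next we attach a Heisenberg group. Let $H$ be any group with $N\trianglelefteq H$, and let $M\le\C_H(N)$ be any abelian normal subgroup of $H$. Set $e:=\exp(M)$ and $T:=(\ZZ/e\ZZ)^k$ with $k\ge1$. Let $H$ act on $M^k$ by conjugation in each coordinate. For $t\in T$, the map
\[\sigma_t\colon M^k\to M,\qquad (v_1,\ldots,v_k)\mapsto v_1^{t_1}\cdots v_k^{t_k},\]
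is an $H$-equivariant homomorphism. In $M^k\rtimes H$, the subgroup $M\le H$ centralizes $M^k$. Hence
\[{}^t(vh):=v\,\sigma_t(v)\,h\qquad(v\in M^k,\ h\in H)\]
defines an action of $T$ on $M^k\rtimes H$ by automorphisms that fix $H$ elementwise. We define
\[G_k(H,M):=(M^k\rtimes H)\rtimes T,\qquad K:=(M^k\times M)\rtimes T.\]

\begin{Lem}\label{lem:heis}
Let $G:=G_k(H,M)$.
\begin{enumerate}[(a)]
\item We have $K\trianglelefteq G=KH$, $K\cap H=M$, $K'\le M\le\mathrm{Z}(K)$ and $[K,N]=1$. In particular, $N\trianglelefteq G$, and $G$ induces the same group as $H$.
\item Every chief factor of $G$ below $K$ is central or $G$-isomorphic to a chief factor below $M$.
\item If $L$ has centralizer dimension less than $k$, then every homomorphism $\rho\colon G\to L$ is trivial on $M$.
\item Let $\psi\in\IBr_p(G)$ with $M\nleq\Ker(\psi)$. Then every irreducible constituent of $\psi_N$ has multiplicity at least $2^k$. If $M$ is a $q$-group, these multiplicities are divisible by $q^k$.
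\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is immediate from the construction. For (b), use the series $1\le M\le M^k\times M\le K$. The group $K$ centralizes all three factors. The middle factor is $H$-isomorphic to $M^k$, and $H$ centralizes the top factor.

(c) Suppose that $\rho(m)\ne1$ for some $m\in M$. Let $s_1,\ldots,s_k$ be the standard basis of $T$. Let $w_i\in M^k$ have entry $m$ in position $i$ and $1$ elsewhere. Then $s_iw_is_i^{-1}=w_im$, while $s_j$ commutes with $w_i$ for $j\ne i$. So $\rho(w_i)$ centralizes $\rho(s_1),\ldots,\rho(s_{i-1})$ but not $\rho(s_i)$. The groups $\C_L(\rho(s_1),\ldots,\rho(s_i))$ with $0\le i\le k$ thus form a strictly descending chain of length $k$, a contradiction.

(d) Let $V$ be a simple module affording $\psi$ over an algebraically closed field. By Clifford's theorem, $V_N$ and $V_M$ are semisimple, and $V_M$ has no trivial constituent. The multiplicity of a simple $N$-module $W$ in $V$ is the dimension of $\Hom_N(W,V)$. Since $[K,N]=1$, this space is a $K$-submodule of $V^{\dim W}$. Let $V_0$ be one of its composition factors. The central subgroup $M$ of $K$ acts on $V_0$ by a linear character $\lambda$ of order $n>1$. Let $\mu$ be a constituent of $V_0$ restricted to the abelian normal subgroup $M^k\times M$. Then
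\[\mu({}^tv)=\mu(v)\prod_{i=1}^k\lambda(v_i)^{t_i}\qquad(v\in M^k,\ t\in T).\]
Hence the $K$-orbit of $\mu$ has length $n^k$, and $n^k$ divides $\dim V_0$ by Clifford's theorem. Both claims follow.
\end{proof}

We recall the structure of a saturated formation $\MX$. By the Gasch\"utz--Lubeseder--Schmid theorem \cite[IV.4.6]{DH}, there are possibly empty formations $f(q)$, one for each prime $q$, such that $G\in\MX$ if and only if every chief factor $U$ of $G$ is \emph{$f$-central}. This means that $G/\C_G(U)\in f(q)$ for all primes $q$ dividing $|U|$. The set $\pi$ of Theorem~\ref{thm:main} consists of the primes with $f(q)\ne\varnothing$. In particular, central chief factors of order $q\in\pi$ are $f$-central.

If $B\in\MX$ and $q\in\pi$, then $B/\pcore_{q',q}(B)\in f(q)$ by \cite[IV.3.2]{DH}. Normal $q$-subgroups act trivially on simple modules in characteristic $q$. So for $B\in\MX$, $q\in\pi$ and every simple $\FF_qB$-module $U$ we have
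\begin{equation}\label{eq:central}
[U,\pcore_{q'}(B)]=1\quad\Longrightarrow\quad B/\C_B(U)\in f(q).
\end{equation}

We now prove Theorem~\ref{thm:hom} together with Theorems~\ref{thm:main} and~\ref{thm:test}. So $\theta$ is either a character or a homomorphism to $L$. We call $k$ \emph{large} if $2^k$ exceeds all multiplicities in $\theta$, or if $k>d$, respectively.

Suppose that $\theta$ extends to $G$. In the first case let $\rho$ be a completely reducible representation affording the extension, and in the second case let $\rho$ be the extension itself. In both cases $\Ker(\rho_N)=\Ker(\theta)$, where we use Clifford's theorem in the first. By Lemma~\ref{lem:heis}(c),(d),
\begin{equation}\label{eq:kill}
M\le\Ker(\rho)\quad\text{if $G=G_k(H,M)$ and $k$ is large.}
\end{equation}
If $\rho_H$ factors through a quotient of $H$, the resulting character takes only values of the given extension, because $p$-regular elements lift to $p$-regular elements. Inflation does not create new values either. We may therefore ignore $F$ in the proofs.

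\begin{proof}[Proof of Theorem~\ref{thm:test}]
Take $H$ and $M=\C_H(N)$ from Lemma~\ref{lem:realize}, and let $G:=G_k(H,M)$. Then $\C_G(N)=K$ and $|G|=|H|(e|M|)^k$ with $e=\exp(Z)$. This proves (a) and (c).

If $\theta$ descends to $A$, it extends to $G$ by inflation. Conversely, if $\theta$ extends to $G$, then $\rho_H$ factors through $H/M\cong A$ by \eqref{eq:kill}. This proves (d).

For (b), let $\MX$ be a saturated formation containing $Z\rtimes A$. Then $A,B\in\MX$ and $Z$ is a $\pi$-group. Consider a chief series of $G$ through $Z$, $M$ and $K$. The factors above $K$ or below $Z$ are chief factors of $Z\rtimes A$ with the same induced automorphism groups, so they are $f$-central. The factors between $Z$ and $M$ are $f$-central by Lemma~\ref{lem:realize}(c) and \eqref{eq:central}. The remaining ones are then $f$-central by Lemma~\ref{lem:heis}(b). Hence $G\in\MX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
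(a) Suppose that $\theta$ extends to every overgroup in $\MX$, and let $A\in\cA(\theta)$ with $Z\rtimes A\in\MX$. For large $k$, the group of Theorem~\ref{thm:test} is an overgroup in $\MX$. So $\theta$ descends to $A$.

Conversely, let $G\in\MX$ be an overgroup, and let $A$ be the group it induces. Every chief factor of $Z\rtimes A$ has the same order and the same induced automorphism group as a chief factor of $G$ below $Z$ or above $\C_G(N)$. Hence $Z\rtimes A\in\MX$. If $\theta$ descends to $A$, then it extends to $G$ by inflation.

(b) If an overgroup $G$ with $G/N\in\MX$ induces $A$, then $B\in\MX$ and $A^\pi$ is a quotient of $G$. So the condition is sufficient.

Conversely, assume that $\theta$ extends to every overgroup $G$ with $G/N\in\MX$, and let $k$ be large. The quotient of $G_k(N,\pcore_\pi(Z))$ by $N$ is an abelian $\pi$-group, so it lies in $\MX$. Now \eqref{eq:kill} gives
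\begin{equation}\label{eq:Z}
\pcore_\pi(Z)\le\Ker(\theta).
\end{equation}
Let $A\in\cA(\theta)$ with $B\in\MX$, and take $H$ and $M$ from Lemma~\ref{lem:realize}. Since $\MX$ is saturated, $H/N\in\MX$. In particular, $A^\pi=H/\pcore_\pi(M)$. Attaching a Heisenberg group to all of $M$ might lead out of $\MX$, so we use only
\[M_0:=\prod_{q\in\pi}\C_{\pcore_q(M)}(\pcore_{q'}(B))\trianglelefteq H.\]
By coprime action and Lemma~\ref{lem:realize}(c), we have $\pcore_\pi(M)=M_0\pcore_\pi(Z)$.

Let $G:=G_k(H,M_0)$. The group $G/KN$ is a quotient of $H/N$, so it lies in $\MX$. The chief factors of $G$ between $N$ and $KN$ are $G$-isomorphic to chief factors below $K$. These are $f$-central by Lemma~\ref{lem:heis}(b) and \eqref{eq:central}. Hence $G/N\in\MX$, and $\theta$ extends to $G$. By \eqref{eq:kill} and \eqref{eq:Z}, $\rho$ is trivial on $M_0\pcore_\pi(Z)$. Thus $\rho_H$ factors through $A^\pi$.
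\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) are Theorem~\ref{thm:main}(a) for the solvable groups and for the $q$-groups, combined with Sylow's theorem in the second case. In (c), the set $\pi$ contains all primes, so Theorem~\ref{thm:main}(b) shows that $\theta$ descends to $\Aut(N)_\theta$.
\end{proof}

\section{Consequences}\label{sec:cons}

In Theorem~\ref{thm:test}, the kernel $\C_G(N)N/N$ of the map $G/N\to\Out(N)$ has class at most $2$. For irreducible ordinary characters we can make this kernel abelian. The same argument settles the formation of abelian groups, which is not saturated.

\begin{Prop}\label{prop:irr}
Let $\theta\in\Irr(N)$.
\begin{enumerate}[(a)]
\item If $\theta$ extends to every overgroup $G$ with $\C_G(N)'\le Z$, then $\theta$ is universally extendible.
\item $\theta$ extends to every overgroup with abelian quotient $G/N$ if and only if it descends to every $A\in\cA(\theta)$ with abelian quotient $A/\Inn(N)$.
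\end{enumerate}
\end{Prop}

\begin{proof}
The ``if'' part of (b) follows by inflation. For the other two implications, the overgroup $G_1(N,Z)$ and \eqref{eq:kill} show that $Z\le\Ker(\theta)$. Suppose that $\theta$ does not descend to $A\in\cA(\theta)$, where $B=A/\Inn(N)$ is abelian in case (b). We construct an overgroup of the required type to which $\theta$ does not extend.

By \cite[Theorem~11.7]{Isaacs}, the obstruction $\alpha\in H^2(B,\CC^\times)=\Hom(H_2(B,\ZZ),\CC^\times)$ is non-trivial. If $G$ induces $A$, then $\theta$ extends to $G$ if and only if the inflation of $\alpha$ to $G/N$ is trivial. By Hopf's formula, every element of $H_2(B,\ZZ)$ is the image of the fundamental class of a closed orientable surface. So there is a surface group $\Pi$ of genus $g\ge1$ and a homomorphism $\Pi\to B$ under which $\alpha$ pulls back non-trivially.

In case (a) we add handles so that $\Pi\to B$ is onto and $g\equiv1\pmod{\exp(Z)}$. In case (b) we have $H_2(B,\ZZ)=B\wedge B$. So we can take $g=1$, and we shrink $A$ so that $\Pi\to B$ is onto. Since $H^3(\Pi,Z)=0$, there is an extension $\Gamma$ of $N$ by $\Pi$ inducing $A$ (see \cite{EM} or \cite[IV.6]{Brown}).

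The group $C:=\C_\Gamma(N)$ is a central extension of $Z$ by $\Pi_1:=\Ker(\Pi\to B)$, which is a surface group of genus $g_1=1+|B|(g-1)$. Lift its standard generators to $a_i,b_i\in C$ and put $z:=\prod_i[a_i,b_i]\in Z$. Deck transformations preserve the orientation. Hence $\Gamma$ preserves the intersection form $\langle\,,\rangle$ on $\Pi_1/\Pi_1'$. It also fixes $z$, which is the image of a generator under the natural map $H_2(\Pi_1,\ZZ)\to Z$.

Let $Y$ be a central extension of $Z$ by $\Pi_1/\Pi_1'$ with commutator map $(x,y)\mapsto z^{\langle x,y\rangle}$. Since $z^{g_1}=z$, there is a homomorphism $\varphi\colon C\to Y$ that is the identity on $Z$ and lifts $\Pi_1\to\Pi_1/\Pi_1'$. It satisfies $\varphi([x,y])=z^{\langle x,y\rangle}$, so its restriction to $C'$ is $\Gamma$-invariant. Therefore $D:=C'\cap\Ker(\varphi)$ is normal in $\Gamma$. Moreover, $D\cap N=1$ and $C'=D\langle z\rangle$.

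The group $\Gamma/D$ is finitely generated and virtually nilpotent, hence residually finite. Let $G$ be a finite quotient of it in which $N$ embeds. Then $\C_G(N)$ is the image of $C$, so $\C_G(N)'\le Z$. In case (b), $G/N$ is abelian. Finally, $\Pi\to B$ factors through $G/N$. So the inflation of $\alpha$ to $G/N$ is non-trivial.
\end{proof}

The condition in (b) says that $Z\le\Ker(\theta)$ and that the obstruction lies in the Bogomolov multiplier of $\Aut(N)_\theta/\Inn(N)$. We do not know whether (a) holds for reducible characters.

\begin{Ex}\label{ex}\hfill
\begin{enumerate}[(i)]
\item Let $|N|=2$ and let $\theta$ be the non-trivial linear character. It does not descend, but it extends to every overgroup in which $\C_G(N)=G$ is abelian. So the class in Theorem~\ref{thm:test}(a) cannot be lowered, and Theorem~\ref{thm:main}(a) fails for the formation of abelian groups.

Here our test group is extraspecial of order $2\cdot4^k$. In a smaller overgroup $G$, any $\chi\in\Irr(G)$ over $\theta$ satisfies $\chi(1)^2\le|G:N|<4^k$ and extends $\chi(1)\theta$. So no smaller group satisfies Theorem~\ref{thm:test}(d).

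\item Let $N=\langle a,b\mid a^8=b^2=(ab)^2=1\rangle$, so that $\Out(N)\cong C_2^2$. Let $\theta$ be the unique irreducible character of degree $2$ with kernel $Z=\langle a^4\rangle$. The automorphism $\tau\colon(a,b)\mapsto(a,ab)$ generates a normal subgroup of order $8$ in $\Aut(N)$, whose four faithful linear characters are conjugate. Since $\tau^4=\kappa(a^2)$ and $\theta(a^2)=-2$, the character $\theta$ does not descend to $\Aut(N)$.

Now let $\beta\colon(a,b)\mapsto(a^5,ab)$. The only elements of $N$ inducing $\beta^2$ are $a^3$ and $a^7$, and $\beta$ swaps them. So no element $g$ of an overgroup with $g^2\in N$ induces $\beta$. Consequently, if $G/N$ is an elementary abelian $2$-group, its image in $\Out(N)$ is cyclic, and $\theta$ extends to $G$. Thus Theorem~\ref{thm:main}(b) fails for the formation of elementary abelian $2$-groups.

\item The answer depends on $\MX$ even for solvable $N$. Let $V:=\FF_5^2$ and $N:=V\rtimes\langle-1\rangle$, with non-trivial linear character $\theta$. Then $\Aut(N)=V\rtimes\GL(2,5)$. The irreducible characters of $\GL(2,5)$ have degrees $1$, $4$, $5$ and $6$, and $-1\in\GL(2,5)'$. So $2\theta$ is not universally extendible. If $-1\in S\le\GL(2,5)$ with $S$ solvable, then the Brauer character of $V$ lifts to an ordinary character of $S$ by the Fong--Swan theorem \cite[Theorem~(10.1)]{Navarro}. Hence $2\theta$ descends to $V\rtimes S$. It therefore extends to every solvable overgroup.

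\item Theorem~\ref{thm:hom} needs a hypothesis on $L$. Let $L$ be the symmetric group on a countably infinite set, and let $\theta\colon N\to L$ be a free action. Then $\theta$ extends to a free action of every overgroup, but it does not descend if $Z\ne1$.
\end{enumerate}
\end{Ex}

\section{Generalized characters and cohomology classes}\label{sec:add}

In this section $\cR(G)$ denotes one of the following abelian groups:
\begin{itemize}
\item the group of $F$-valued integral linear combinations of $\IBr_p(G)$, for fixed $F\subseteq\CC$ and $p\ge0$;
\item the group $H^n(G,U)$, for fixed $n\ge1$ and a fixed, possibly infinite, abelian group $U$ with trivial action.
\end{itemize}
An element $\theta\in\cR(N)$ \emph{extends} to $G$ if it is the restriction of an element of $\cR(G)$. The constituents of an extension can now have arbitrarily large degree, so the degree argument of \cite{Sambale} is not available. Evens and Priddy \cite{EP} studied a related problem for cohomology, in which $N$ is a Sylow subgroup instead of a normal subgroup.

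\begin{Thm}\label{thm:add}
For $\theta\in\cR(N)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\theta$ extends to every overgroup.
\item $\theta$ extends to every overgroup $G$ such that $|G:N|$ is a prime power.
\item $\theta\in\kappa^*\cR(\Aut(N)_\theta)$.
\end{enumerate}
\end{Thm}

For cohomology we replace the Heisenberg group by a tower with acyclic union. Such towers are familiar from \cite{BDH}.

\begin{Lem}\label{lem:tower}
Let $N\trianglelefteq H$, and let $M\le\C_H(N)$ be a normal $q$-subgroup of $H$. There is a group $G=\C_G(N)H$ with $|G:H|$ a power of $q$ such that the restriction to $H$ of every class in $H^n(G,U)$ is inflated from $H/M$.
\end{Lem}

\begin{proof}
Let $G_0:=H$ and $M_0:=M$. Given $M_i\trianglelefteq G_i$, identify $G_i$ with the diagonal of the base group of $G_i\wr C_q$. Set $M_{i+1}:=M_i\wr C_q$ and $G_{i+1}:=M_{i+1}G_i$. Then $M_{i+1}$ is a normal $q$-subgroup of $G_{i+1}$ centralizing $N$, and $M_{i+1}\cap G_i=M_i$. Hence $G_i/M_i\cong H/M$ for all $i$.

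Restriction from $M_{i+1}$ to $M_i$ in $\FF_q$-cohomology factors through the $C_q$-invariants of $H^*(M_i,\FF_q)^{\otimes q}$. The group $C_q$ permutes the tensors of a homogeneous basis up to sign. So every invariant is a linear combination of elements $x^{\otimes q}$ and of sums of all $q$ translates of a tensor. On the diagonal, the former restrict to $x^q$ and the latter to $0$. By induction on $s$, the restriction $H^m(M_{i+s},\FF_q)\to H^m(M_i,\FF_q)$ is zero for $0<m<q^s$.

The union $M_\infty:=\bigcup_iM_i$ therefore satisfies $H_m(M_\infty,\FF_q)=0$ for all $m>0$. So multiplication by $q$ is injective on the $q$-torsion group $H_m(M_\infty,\ZZ)$, and this group vanishes too. Each $H_m(M_i,\ZZ)$ with $m>0$ is finite, so it maps to zero in some $H_m(M_j,\ZZ)$. We use this twice and apply the universal coefficient theorem. After passing to a subsequence starting with $M_0$, we may then assume that
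\[H^m(M_{i+1},U)\to H^m(M_i,U)\quad\text{is zero for all $i$ and all $1\le m\le n$.}\]
The Lyndon--Hochschild--Serre spectral sequence gives a natural filtration $H^n(G_i,U)=J_i^0\ge\ldots\ge J_i^n$. Here $J_i^n$ is the image of inflation from $H/M$, and $J_i^s/J_i^{s+1}$ is a subquotient of $H^s(H/M,H^{n-s}(M_i,U))$. Restriction thus maps $J_{i+1}^s$ into $J_i^{s+1}$ for $s<n$. So $G:=G_n$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Pulling back along the conjugation map gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2) and set $A:=\Aut(N)_\theta$. Fix a prime $q$, and let $P/\Inn(N)$ be a Sylow $q$-subgroup of $A/\Inn(N)$. We will find an integer $r$ prime to $q$ such that
\begin{equation}\label{eq:local}
r\theta\in\kappa^*\cR(P).
\end{equation}
Since $\theta$ is $A$-invariant, induction or transfer from $P$ to $A$ and the Mackey formula then give $r|A:P|\theta\in\kappa^*\cR(A)$. As $q$ is arbitrary, (3) follows.

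Let $H$ be the group of Lemma~\ref{lem:realize} for $P$. Then $H/N$ is a $q$-group. Hence $\C_H(N)=M\times Y$ with $M:=\pcore_q(\C_H(N))$ and $Y:=\pcore_{q'}(Z)$.

\emph{Cohomology.} By (2), $\theta$ extends to the group $G$ of Lemma~\ref{lem:tower}. So $\theta$ is the pullback of a class $\xi\in H^n(H/M,U)$. The groups $H^m(Y,U)$ with $m>0$ are annihilated by $|Y|$. The spectral sequence for the normal subgroup $MY/M$ of $H/M$ now shows that $|Y|^n\xi$ is inflated from $H/MY\cong P$. This gives \eqref{eq:local} with $r=|Y|^n$.

\emph{Generalized characters.} Let $X$ be an abelian normal subgroup of a group $G$. For $\chi\in\cR(G)$, let $\chi^{(X)}$ be the part of $\chi$ formed by the irreducible constituents with $X$ in their kernel. If $X_0$ is the group of $p$-regular elements of $X$, then
\[\chi^{(X)}(g)=\frac1{|X_0|}\sum_{x\in X_0}\chi(xg)\]
for $p$-regular $g$. So $\chi^{(X)}\in\cR(G)$, and the operation commutes with restriction to subgroups containing $X$.

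For any prime $\ell$ and any $k$, the element $\theta$ extends to $G_k(N,\pcore_\ell(Z))$ by (2). By Lemma~\ref{lem:heis}(d), every irreducible character that is non-trivial on $\pcore_\ell(Z)$ occurs in $\theta$ with a coefficient divisible by $\ell^k$. Since $\ell$ and $k$ are arbitrary, $\theta=\theta^{(Z)}$.

Now choose $k$ with $q^k\ge|P:\Inn(N)|$, and extend $\theta$ to $\chi\in\cR(G_k(H,M))$. Lemma~\ref{lem:heis}(d) gives $\theta=(\chi^{(M)})_N+q^k\eta$ with $\eta\in\cR(N)$. The element $\xi:=((\chi^{(M)})_H)^{(Z)}$ is inflated from $H/MZ\cong P$, and
\[\theta=\theta^{(Z)}=\xi_N+q^k\eta^{(Z)}.\]
It follows that $\eta^{(Z)}$ is a $P$-invariant element of $\cR(\Inn(N))$. Inducing it to $P$ shows that $|P:\Inn(N)|\eta^{(Z)}\in\kappa^*\cR(P)$. Since $|P:\Inn(N)|$ divides $q^k$, we obtain \eqref{eq:local} with $r=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
R.~C. Alperin and A.~J. Berrick, \textit{Linear representations of binate groups}, J. Pure Appl. Algebra \textbf{94} (1994), 17--23.

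\bibitem{BDH}
G. Baumslag, E. Dyer and A. Heller, \textit{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{Brown}
K.~S. Brown, \textit{Cohomology of groups}, Graduate Texts in Mathematics, Vol. 87, Springer-Verlag, New York, 1982.

\bibitem{DH}
K. Doerk and T. Hawkes, \textit{Finite soluble groups}, De Gruyter Expositions in Mathematics, Vol. 4, Walter de Gruyter, Berlin, 1992.

\bibitem{EM}
S. Eilenberg and S. MacLane, \textit{Cohomology theory in abstract groups. II. Group extensions with a non-Abelian kernel}, Ann. of Math. (2) \textbf{48} (1947), 326--341.

\bibitem{EP}
L. Evens and S. Priddy, \textit{The ring of universally stable elements}, Quart. J. Math. Oxford Ser. (2) \textbf{40} (1989), 399--407.

\bibitem{Isaacs}
I.~M. Isaacs, \textit{Character theory of finite groups}, AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem{Navarro}
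G. Navarro, \textit{Characters and blocks of finite groups}, London Mathematical Society Lecture Note Series, Vol. 250, Cambridge University Press, Cambridge, 1998.

\bibitem{Sambale}
B. Sambale, \textit{Universally extendible characters}, preprint (2026), arXiv:2610.20520.

\end{thebibliography}
\end{document}
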